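\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,left=3.5cm,right=3.5cm,bottom=3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
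\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Kos}{Kos}

\title[Homology pro stability and Milnor $K$-theory]{Optimal homology pro stability and Milnor $K$-theory for Tor-unital pro rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a proper ideal of a noetherian local ring $R$.
We prove that the pro group $\{H_l(\GL_n(I^m))\}_m$ is independent of $n$ for $n\ge l$, whatever the residue field is.
If the residue field is infinite, we show that the first obstruction to further stability is the relative Milnor $K$-group $\{K^M_l(R,I^m)\}_m$.
This is the Nesterenko-Suslin theorem for congruence subgroups, and we prove it for a large class of Tor-unital pro rings.
It implies pro excision for Milnor $K$-theory.
It also implies that the discrete and the continuous cohomology of an open subgroup of $\GL_n(\Z_p)$, with finite coefficients, agree up to degree $n$.
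\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
All rings in this paper are commutative.
For a local ring with infinite residue field, one knows exactly where the homology of the general linear groups becomes stable, and why it does not do so earlier.

\begin{theorem}[Suslin \cite{Su84a}, Nesterenko-Suslin \cite{NS89}, Guin \cite{Gu89}]\label{thm:NS}
Let $R$ be a local ring with infinite residue field and $n\ge 1$.
Then $H_l(\GL_n(R),\GL_{n-1}(R))=0$ for $l<n$, and there is a natural isomorphism
\[
	K^M_n(R)\xrightarrow{\sim} H_n(\GL_n(R),\GL_{n-1}(R))
\]
which sends $\{r_1,\dotsc,r_n\}$ to the image of the cross product $r_1\times\dotsb\times r_n\in H_n((R^\times)^n)$.
\end{theorem}

This is the basic link between linear groups and motivic cohomology.
Relative $K$-theory and cycles with modulus call for a version for an ideal $A$, that is, for the congruence subgroups $\GL_n(A)$.
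For a general ideal there is no stability at all; the groups $H_l(\GL_n(A))$ grow with $n$, see \cite{Dj17,GL19}.
By Suslin's work on excision \cite{Su95}, the condition to impose is the \textit{Tor-unitality}, $\Tor_i^{\Z\ltimes A}(\Z,\Z)=0$ for $i>0$.
Morrow \cite{Mo18} showed that the powers $\{I^m\}_m$ of any ideal of a noetherian ring satisfy it as a pro ring.
Under this condition, the following is known.

\begin{theorem}[Iwasa \cite{Iw20}]\label{thm:Iw}
Let $\bA=\{A_m\}$ be a Tor-unital pro ring, and let $r\ge 2$ bound the stable ranges of the $A_m$.
Then $H_l(\GL_n(\bA))\to H_l(\GL_{n+1}(\bA))$ is a pro isomorphism for $n\ge 2l+r-1$.
\end{theorem}

Suslin \cite{Su96} had obtained this range for Tor-unital $\Q$-algebras, and Calegari-Emerton \cite{CE16} had treated the completed homology of arithmetic groups.
Theorem \ref{thm:Iw} arose from the construction of Chern classes with modulus \cite{IK19}.
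For ideals of local rings it requires $n\ge 2l+1$, twice the range of Theorem \ref{thm:NS}, and so it cannot detect Milnor $K$-theory.

Our main theorem gives the exact range in the local case, together with the first unstable group.
A ring $A$ is \textit{radical} if $1+A$ is a group under multiplication; every proper ideal of a local ring is radical.
We call a Tor-unital pro ring \textit{strongly Tor-unital} if, for every $N$, it is pro generated as an ideal by $N$-th powers (Definition \ref{def:strong}).
This extra condition is automatic for the pro rings $\{I^m\}_m$ above and for $\Q$-algebras.
For a proper ideal $A$ of a local ring $R$, we define the relative Milnor $K$-group by means of the double ring $R\ltimes A\simeq R\times_{R/A}R$:
\[
	K^M_n(R,A):=\ker\bigl(K^M_n(R\ltimes A)\to K^M_n(R)\bigr).
\]
It maps onto the kernel of $K_n^M(R)\to K_n^M(R/A)$.
For the relation of such kernels to Chow groups with modulus, see \cite{RS18}.

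\begin{theorem}\label{main}
Let $\bA$ be a radical, strongly Tor-unital pro ring.
\begin{enumerate}[(i)]
\item For $n\ge l$, the canonical map
\[
	H_l(\GL_n(\bA))\to H_l(\GL_{n+1}(\bA))
\]
is a pro isomorphism.
\item For $n\ge 1$, the cokernel of $H_n(\GL_{n-1}(\bA))\to H_n(\GL_n(\bA))$ is pro generated by the cross products $u_1\times\dotsb\times u_n$ with $u_i\in 1+\bA$.
\item Suppose that $\bA$ is an ideal of a pro system $\bR$ of local rings with infinite residue fields.
Then, for $n\ge 1$, we have an exact sequence of pro abelian groups
\[
	H_n(\GL_{n-1}(\bA))\to H_n(\GL_n(\bA))\to K^M_n(\bR,\bA)\to 0.
\]
\end{enumerate}
\end{theorem}

The range in (i) is optimal for every $l$ (Example \ref{ex:sharp}).
No hypothesis on residue fields is made in (i) and (ii).
They apply to $\{2^m\Z_{(2)}\}_m$, although Theorem \ref{thm:NS} is false for $\Z_{(2)}$ already when $l=1$.

The two left terms in (iii) do not involve $\bR$.
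Hence Milnor $K$-theory satisfies pro excision (Corollary \ref{cor:excision}).

The absence of a hypothesis on residue fields is what we need for the second application.
Mislin asked when the continuous cohomology of a pro-$p$ group agrees with its cohomology as a discrete group, see \cite[Question 1]{FKRS}.
For $p$-adic Lie groups this is the $p$-adic analogue of the Friedlander-Milnor conjecture.
Sury \cite{Sur93} proved the agreement in degree two for Chevalley groups.

\begin{theorem}\label{main:padic}
Let $K$ be a finite extension of $\Q_p$, and $G$ a compact $p$-adic Lie group which is locally isomorphic to $\GL_n(K)$ or $\SL_n(K)$.
Then, for every finite discrete $G$-module $M$, the canonical map
\[
	H^l_{\mathrm{cont}}(G,M)\to H^l(G,M)
\]
is bijective for $l\le n$ and injective for $l=n+1$.
\end{theorem}

Let us also say what is not proved here.
We do not improve Theorem \ref{thm:Iw} for non-radical rings.
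For finite residue fields, we give generators of the first unstable group but do not identify it.
Theorem \ref{main:padic} is left open in higher degrees.

\subsection{Outline}

The proofs in \cite{Su96,Iw20} go through Volodin spaces and unions of triangular spaces.
We use neither.
In \S\ref{TorUnital}, we collect the facts on Tor-unital pro rings which we take from \cite{Su95,GH06,Iw20}.
In \S\ref{Affine}, we show that the affine groups over $\bA$ have the same homology as the linear groups, in all degrees.
In \cite{NS89} the corresponding fact is deduced from a supply of units in the residue field; we have only the scalars $1+\bA$.

\S\ref{Stability} contains the main argument.
The degeneration of the spectral sequence in \cite{NS89} uses the transitivity of $\GL_n(R)$ on unimodular frames, which congruence subgroups do not have.
We replace it by a splitting of certain cubes of chain complexes, one direction at a time.
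In \S\ref{Milnor}, we identify the first unstable group and complete the proof of Theorem \ref{main}.
In \S\ref{padic}, we prove Theorem \ref{main:padic}.

\subsection{Notation}

\begin{enumerate}[1.]
\item Rings need not be unital. Local rings are unital, and so are the maps between them.
We write $\tilde{A}=\Z\ltimes A$, and $\GL_n(A)=\ker(\GL_n(\tilde{A})\to\GL_n(\Z))$.
If $A$ is radical, then $\GL_n(A)=1+M_n(A)$.
\item Pro objects are indexed by a filtered poset and written in bold, $\bA=\{A_m\}$, with transition maps $\iota_{s,m}$ for $s\ge m$.
All constructions are made levelwise.
Vanishing and exactness of pro abelian groups are meant in the abelian category of pro abelian groups.
If $\mathbf{M}=0$, then $\mathbf{M}\otimes\mathbf{N}$, $\Tor(\mathbf{M},\mathbf{N})$ and $H_*(\mathbf{G},\mathbf{M})$ vanish as well.
\item An action of $\mathbf{G}$ on $\mathbf{M}$ is \textit{pro trivial} if the projection to the coinvariants $\mathbf{M}\to\mathbf{M}_{\mathbf{G}}$ is a pro isomorphism.
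\item Homology has integral coefficients unless stated otherwise.
For a group $G$, we denote by $C(G)$ the normalized chain complex of $BG$.
We have $C(G)=\Z\oplus\bar{C}(G)$, where $\bar{C}(G)$ is the part of positive degree.
For a complex $M$ of $G$-modules, $C(G,M)$ is the standard complex which computes $H_*(G,M)$.
\item A level map of pro complexes or of pro groups is an \textit{equivalence} if it induces pro isomorphisms on homology in all degrees.
\item $[n]=\{1,\dotsc,n\}$.
\end{enumerate}

\section{Tor-unital pro rings}\label{TorUnital}

\subsection{Definitions}

For a ring $A$, let $A^{[N]}$ be the ideal of $\tilde{A}$ generated by the elements $a^N$ with $a\in A$.

\begin{definition}\label{def:strong}
A pro ring $\bA$ is \textit{Tor-unital} if $\Tor_i^{\Z\ltimes\bA}(\Z,\Z)=0$ for all $i>0$.
It is \textit{strongly Tor-unital} if moreover $\bA/\bA^{[N]}=0$ for all $N\ge 1$.
\end{definition}

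The second condition is the pro version of condition (B) of almost ring theory \cite[\S2.1]{GR03}.

\begin{example}\label{ex:strong}
\leavevmode
\begin{enumerate}[(i)]
\item If $I$ is an ideal of a noetherian ring, then $\{I^m\}_{m\ge 1}$ is strongly Tor-unital.
It is Tor-unital by \cite{Mo18}.
If $I^m$ has $r$ generators, then $(I^m)^{r(N+1)}\subset (I^m)^{[N]}$.
\item A Tor-unital pro $\Q$-algebra is strongly Tor-unital.
Indeed, $\bA/\bA^2=\Tor_1^{\Z\ltimes\bA}(\Z,\Z)=0$, hence $\bA/\bA^N=0$, and $\bA^N\subset\bA^{[N]}$ by polarization.
For a single radical Tor-unital $\Q$-algebra, the pro isomorphisms in this paper are ordinary isomorphisms.
\end{enumerate}
\end{example}

\subsection{Pro resolution}

An $\bA$-module is \textit{pseudo-free} if it has the form $\bA\otimes\bL$ for a pro system $\bL$ of free abelian groups.
A map $\bA\otimes\bL\to\mathbf{M}$ is \textit{special} if it is given by $a\otimes x\mapsto a\phi(x)$ for a level map $\phi\colon\bL\to\mathbf{M}$ of pro abelian groups.
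We quote two results.

\begin{proposition}[Suslin \cite{Su95}, Geisser-Hesselholt \cite{GH06}; see {\cite[\S3.2]{Iw20}}]\label{prop:resol}
Let $\bA$ be a Tor-unital pro ring and $\bP$ a pseudo-free $\bA$-module.
Then there is a levelwise complex of pseudo-free $\bA$-modules
\[
	\dotsb\to\bP_1\to\bP_0\xrightarrow{\epsilon}\bP\to 0
\]
which is exact as a complex of pro abelian groups and in which $\epsilon$ is special.
\end{proposition}

\begin{lemma}[{\cite[\S4.1]{Iw20}}]\label{lem:semidirect}
Let $\mathbf{G}$ be a pro group, and $\mathbf{M}_\bullet\to\mathbf{N}_\bullet$ a level map of simplicial $\mathbf{G}$-modules which is a pro isomorphism on all homotopy groups.
Then the map of bisimplicial sets $B(\mathbf{G}\ltimes\mathbf{M}_\bullet)\to B(\mathbf{G}\ltimes\mathbf{N}_\bullet)$ is a pro isomorphism on all homology groups.
\end{lemma}

\section{Pro acyclicity of affine groups}\label{Affine}

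The goal of this section is Theorem \ref{thm:affine} and its corollary.

\subsection{Preliminaries on polynomial maps}

A map $\phi$ between abelian groups is \textit{polynomial of degree $\le d$} if
\[
	\sum_{T\subset[d+1]}(-1)^{|T|}\phi\Bigl(b+\sum_{i\in T}b_i\Bigr)=0
\]
for all $b,b_1,\dotsc,b_{d+1}$.
Factorizations of the following kind are known in much greater generality, cf.\ \cite{DTV23}.

\begin{lemma}\label{lem:mult}
Let $k$ be an algebraically closed field and $\phi\colon\Z[t]\to k$ a polynomial map such that $\phi(1)=1$ and $\phi(bb')=\phi(b)\phi(b')$.
Then there are $e\ge 0$ and $\tau_1,\dotsc,\tau_e\in k$ such that $\phi(b)=b(\tau_1)\dotsm b(\tau_e)$ for all $b$.
\end{lemma}
\begin{proof}
Let $e$ be the exact degree of $\phi$.
If $e=0$, then $\phi=1$.
Otherwise,
\[
	\beta(b_1,\dotsc,b_e):=\sum_{T\subset[e]}(-1)^{|T|}\phi\Bigl(\sum_{i\in T}b_i\Bigr)
\]
is multi-additive and non-zero, and $\beta(bb_1,\dotsc,bb_e)=\phi(b)\beta(b_1,\dotsc,b_e)$.
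Thus $\beta$ defines a non-zero linear form on $k[t_1,\dotsc,t_e]$ which kills the ideal generated by the elements $b(t_1)\dotsm b(t_e)-\phi(b)$.
This ideal is therefore proper, and we take one of its zeros as $(\tau_1,\dotsc,\tau_e)$.
\end{proof}

Let $\Lambda_d$ be the largest quotient of the monoid ring of the multiplicative monoid $\Z[t]\times\Z[t]$ in which the following hold.
\begin{enumerate}[(a)]
\item The map $(b,b')\mapsto[b,b']$ is polynomial of degree $\le d$.
\item $[u,u]=1$ for all $u\in 1+t\Z[t]$.
\end{enumerate}

\begin{lemma}\label{lem:Lambda}
For every $d$, there exists $N\ge 1$ such that $[1,t^N]=[1,0]$ in $\Lambda_d$.
\end{lemma}
\begin{proof}
Let $\phi$ be a ring homomorphism from $\Lambda_d$ to an algebraically closed field.
By Lemma \ref{lem:mult}, we can write
\[
	\phi([b,1])=b(\tau_1)\dotsm b(\tau_e),\qquad \phi([1,b])=b(\tau_{e+1})\dotsm b(\tau_f).
\]
By (b), we have $u(\tau_1)\dotsm u(\tau_f)=1$ for all $u\in 1+t\Z[t]$.
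Suppose that $\tau_i\ne 0$ for some $i$.
The subring generated by $\tau_1,\dotsc,\tau_f$ and $\tau_i^{-1}$ has a finite residue field $\F_q$.
Taking $u=1-t^{q-1}$, we get $0=1$ in $\F_q$, which is absurd.
Hence all the $\tau_i$ vanish, and $\phi([1,t])=\phi([1,0])$.

It follows that $[1,t]-[1,0]$ is nilpotent.
Since $[1,0]$ is idempotent and $[1,t][1,0]=[1,0]$, its $N$-th power is $[1,t^N]-[1,0]$.
\end{proof}

\subsection{The key lemma}

Let $A$ be a radical ring.
The group $1+A$ acts on every $\tilde{A}$-module $M$ by scalars, and we set
\[
	\Phi_l(A,M):=H_l(1+A,\bar{C}(M)).
\]
Then we have a natural decomposition $H_l((1+A)\ltimes M)=H_l(1+A)\oplus\Phi_l(A,M)$.

\begin{lemma}\label{lem:key}
For every $l$, there exists $N\ge 1$ such that
\[
	\Phi_l(A,f+a^Ng)=\Phi_l(A,f)
\]
for all radical rings $A$, all $a\in A$, and all maps $f,g\colon M\to M'$ of $\tilde{A}$-modules.
\end{lemma}
\begin{proof}
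Write $\Phi=\Phi_l(A,-)$.
By the Eilenberg-Zilber theorem, the $(l+1)$-st cross effect of $\Phi$ is
\[
	H_l(1+A,\bar{C}(M_1)\otimes\dotsb\otimes\bar{C}(M_{l+1})).
\]
It vanishes, because the coefficient complex starts in degree $l+1$.
Hence $f\mapsto\Phi(f)$ is polynomial of degree $\le l$.
The multiplication by $u\in 1+A$ on $M$ induces an inner automorphism of $(1+A)\ltimes M$, and so $\Phi(u)=\mathrm{id}$.
Consequently, $[b,b']\mapsto\Phi(b(a)\oplus b'(a))$ defines an action of $\Lambda_l$ on $\Phi(M\oplus M)$.

Let $N$ be as in Lemma \ref{lem:Lambda} for $d=l$, so that $\Phi(1\oplus a^N)=\Phi(1\oplus 0)$.
The map $f+a^Ng$ is the composite
\[
	M\xrightarrow{\mathrm{diag}}M\oplus M\xrightarrow{1\oplus a^N}M\oplus M\xrightarrow{(f,g)}M',
\]
and replacing $a^N$ by $0$ in this composite gives $f$.
\end{proof}

\subsection{The pro acyclicity theorem}

\begin{theorem}\label{thm:affine}
Let $\bA$ be a radical, strongly Tor-unital pro ring and $\bP$ a pseudo-free $\bA$-module.
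Then the inclusion $1+\bA\to(1+\bA)\ltimes\bP$ is an equivalence.
\end{theorem}
\begin{proof}
We show by induction on $l$ that $\Phi_l(\bA,\bP)=0$ for all pseudo-free $\bP$.
This use of a pro resolution follows \cite{Su95,Iw20}.
The case $l=0$ is clear.

Let $l>0$, and take a resolution of $\bP$ as in Proposition \ref{prop:resol}.
The Dold-Kan correspondence turns it into a simplicial module $\mathbf{Q}_\bullet$ with pseudo-free terms and $\mathbf{Q}_0=\bP_0$.
By Lemma \ref{lem:semidirect}, we have a spectral sequence of pro abelian groups
\[
	E^1_{p,q}=\Phi_q(\bA,\mathbf{Q}_p)\Rightarrow\Phi_{p+q}(\bA,\bP).
\]
The rows $q<l$ vanish by the induction hypothesis.
Hence $\epsilon_*\colon\Phi_l(\bA,\bP_0)\to\Phi_l(\bA,\bP)$ is a pro epimorphism, and it remains to show that it is zero.

Write $\bP=\bA\otimes\bL$ and $\bP_0=\bA\otimes\bL'$, and let $N$ be as in Lemma \ref{lem:key}.
Given $m$, choose $s\ge m$ with $\iota_{s,m}(A_s)\subset A_m^{[N]}$.
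Since $\epsilon$ is special, $\iota_{s,m}\epsilon$ factors as
\[
	A_s\otimes L'_s\to A_m\otimes L'_s\xrightarrow{f}A_m\otimes L_m,
\]
where $f$ is given by a matrix with entries in $\iota_{s,m}(A_s)$.
On the submodule spanned by finitely many basis elements of $L'_s$, the map $f$ is a finite sum of maps $a^Ng$, with $a\in A_m$ and $g$ linear over $\tilde{A}_m$.
Since $\Phi_l(A_m,-)$ preserves filtered colimits, Lemma \ref{lem:key} gives $\Phi_l(A_m,f)=\Phi_l(A_m,0)=0$.
\end{proof}

For a free abelian group $V$ of finite rank, we set $\Gamma(V):=1+\End(V)\otimes\bA$.

\begin{corollary}\label{cor:affine}
Let $\bA$ be as in Theorem \ref{thm:affine} and $V=V'\oplus V''$.
Let $L'\subset\Gamma(V')$ and $L''\subset\Gamma(V'')$ be levelwise subgroups, at least one of which contains all scalar matrices $u\in 1+\bA$.
Then the inclusion and the projection
\[
	L'\times L''\rightleftarrows\begin{pmatrix}L'&\Hom(V'',V')\otimes\bA\\0&L''\end{pmatrix}
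\]
are equivalences.
\end{corollary}
\begin{proof}
We may assume that $V'$ and $V''$ are non-zero.
The scalars form a central subgroup $Z\simeq 1+\bA$ of $L'\times L''$.
It acts on $\bP=\Hom(V'',V')\otimes\bA$ through $u\mapsto u^{\pm1}$.
By Theorem \ref{thm:affine}, $Z\to Z\ltimes\bP$ is an equivalence.
These are normal subgroups of the two groups in question, with the same quotient.
Compare the Hochschild-Serre spectral sequences.
\end{proof}

\section{Homology pro stability}\label{Stability}

Throughout this section, $\bA$ is a radical, strongly Tor-unital pro ring.
Let $e_1,\dotsc,e_n$ be the standard basis of $\Z^n$ and $e_1^*,\dotsc,e_n^*$ the dual basis.
We write $\Gamma_n=\GL_n(\bA)$.
For $S\subset[n]$, we regard $\Gamma_S:=\Gamma(\Z^S)$ as a block subgroup of $\Gamma_n$.

\subsection{Cubes}\label{cubes}

A \textit{cube} is a contravariant functor $T\mapsto F(T)$ from the subsets of a finite set to complexes.
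Its \textit{total complex} is the iterated mapping cone, in which $F(T)$ is shifted up by $|T|$.
A map of cubes which is an equivalence at each vertex induces an equivalence of total complexes.
Total complexes of this kind underlie the $\mathrm{FI}$-homology of congruence subgroups, cf.\ \cite{GL19}.

Let $G$ be a group and $Y=(Y_1,\dotsc,Y_n)$ a family of $G$-sets with chosen points $y_i\in Y_i$.
For $T\subset[n]$, set $Y_T=\prod_{i\in T}Y_i$, and let $G_T$ be the stabilizer of $(y_i)_{i\in T}$.
Let $\tilde{\Z}[Y_i]$ be the kernel of the augmentation $\Z[Y_i]\to\Z$.
We define
\[
	\cK(Y):=\bigotimes_{i=1}^n\bigl(\Z[Y_i]\to\Z\bigr),\qquad \cD(Y):=\bigotimes_{i=1}^n\tilde{\Z}[Y_i],
\]
where $\Z[Y_i]$ is placed in degree one.
The only homology of $\cK(Y)$ is $\cD(Y)$ in degree $n$.
Hence,
\begin{equation}\label{eq:join}
	H_l(G,\cK(Y))=0\quad(l<n),\qquad H_n(G,\cK(Y))=\cD(Y)_G.
\end{equation}
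The complex $C(G,\cK(Y))$ is the total complex of the cube $T\mapsto C(G,\Z[Y_T])$.
The chosen points give a map of cubes
\begin{equation}\label{eq:shapiro}
	C(G_T)\to C(G,\Z[Y_T]).
\end{equation}
By Shapiro's lemma, it is a quasi-isomorphism at every $T$ such that $G$ is transitive on $Y_T$.

We apply this to the $\Gamma_n$-sets
\[
	\Omega_i:=e_i+\bA^{\oplus n},\qquad \bar{\Omega}_i:=\Omega_i/(1+\bA),
\]
with chosen points $e_i$.
We refer to the elements of $\bar\Omega_i$ as lines.
The transitivity statements below come from one observation:
Since $\bA$ is radical, $\Gamma(V)$ acts simply transitively on $\prod_i(v_i+V\otimes\bA)$ for any basis $(v_i)$ of $V$.

\subsection{The relative homology}

We set $X_n(\bA):=H_n(\Gamma_n,\Gamma_{n-1})$.

\begin{theorem}\label{thm:relative}
Let $n\ge 1$.
\begin{enumerate}[(i)]
\item $H_l(\Gamma_n,\Gamma_{n-1})=0$ for $l<n$.
\item The composite
\[
	(1+\bA)^{\otimes n}\xrightarrow{\times}H_n(\Gamma_{\{1\}}\times\dotsb\times\Gamma_{\{n\}})\to H_n(\Gamma_n)\to X_n(\bA)
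\]
is a pro epimorphism.
\end{enumerate}
\end{theorem}

The case $n=1$ is clear, and we assume $n\ge 2$.
The proof has four steps.
In Step 1, we introduce some Koszul complexes and show that the stabilization maps between them are zero on homology.
In Step 2, we compare them with $\cK(Y)$, and deduce (i).
In Step 3, we bound the coinvariants of $\cD(Y)$ when all but one of the $Y_i$ are sets of lines.
In Step 4, we deduce (ii).

\subsection{Step 1: Koszul complexes}

For $S\subset[n-1]$, set
\[
	E(S):=C(\Gamma_{S\cup\{n\}})/C(\Gamma_S).
\]
We write $C_i=C(\Gamma_{\{i\}})=\Z\oplus\bar{C}_i$.
For $i\in[n-1]\setminus S$, the block sum and the shuffle product give a map $C_i\otimes E(S)\to E(S\cup\{i\})$.
These maps commute with one another, because the shuffle product is associative and graded commutative.

Let $W=(W_i)_{i\in[n-1]}$ be a family of subcomplexes of the $C_i$, with $W_i\in\{0,\Z,\bar{C}_i,C_i\}$.
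For $J\subset[n-1]$, we define $\Kos(J,W)$ to be the total complex of the cube
\[
	T\mapsto\Bigl(\bigotimes_{i\in T}W_i\Bigr)\otimes E(J\setminus T),\qquad T\subset J.
\]
If $J=[n-1]$ and the same choice is made for all $i$, we write $\Kos(0)$, $\Kos(\Z)$, $\Kos(\bar{C})$ or $\Kos(C)$.
Note that $\Kos(0)=C(\Gamma_n)/C(\Gamma_{n-1})$.

\begin{lemma}\label{lem:null}
For every $i\in[n-1]$ and every $W$, the map
\[
	\sigma_i\colon\Kos([n-1]\setminus\{i\},W)\to\Kos([n-1],W)
\]
induced by the canonical maps $E(S)\to E(S\cup\{i\})$ is zero on homology as a pro morphism.
\end{lemma}

For a unital ring one would conjugate by the matrix which exchanges $e_i$ and $e_n$, as is usual in stability arguments.
This matrix is not in $\Gamma_n$, and we replace the conjugation by a zigzag of equivalences.

\begin{proof}
Put $\xi=e_i^*+e_n^*$.
For $S\subset[n-1]\setminus\{i\}$, consider the subgroups
\begin{multline*}
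	\Fix(e_i,e_i^*)\subset\Fix(e_i)\supset\Fix(e_i,\xi)\subset\Fix(\xi)\\
	\supset\Fix(e_n,\xi)\subset\Fix(e_n)\supset\Fix(e_n,e_n^*)
\end{multline*}
of $\Gamma_{S\cup\{i,n\}}$, where $\Fix$ denotes the subgroup fixing the indicated vectors and linear forms.
We call them $G^0_S,\dotsc,G^6_S$.
Then $G_S^0=\Gamma_{S\cup\{n\}}$ and $G_S^6=\Gamma_{S\cup\{i\}}$.

Suppose that an integral vector $v$ and an integral form $\eta$ satisfy $\eta(v)=1$.
Then $\Fix(v,\eta)=\Gamma(\ker\eta)$, and $\Fix(v)$ and $\Fix(\eta)$ are the two block triangular groups with diagonal blocks $1$ and $\Gamma(\ker\eta)$.
Hence all six inclusions are equivalences by Corollary \ref{cor:affine}.

Each $G^k_S$ contains $\Gamma_S$, and $\Gamma_{\{j\}}\times G^k_S\subset G^k_{S\cup\{j\}}$ for $j\notin S\cup\{i,n\}$.
So we can define a complex $K^k$ by replacing $E(S)$ with $C(G^k_S)/C(\Gamma_S)$ in the definition of $\Kos([n-1]\setminus\{i\},W)$.
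By the K\"unneth formula, we obtain a zigzag of equivalences
\[
	K^0\to K^1\leftarrow K^2\to K^3\leftarrow K^4\to K^5\leftarrow K^6.
\]
The maps $C(G^k_S)/C(\Gamma_S)\to E(S\cup\{i\})$ give maps $K^k\to\Kos([n-1],W)$ which are compatible with the zigzag.
For $k=0$ this is $\sigma_i$, and for $k=6$ it is the zero map.
\end{proof}

\begin{corollary}\label{cor:mono}
The inclusions $\Kos(0)\to\Kos(\Z)$ and $\Kos(\bar{C})\to\Kos(C)$ induce pro monomorphisms on homology in all degrees.
\end{corollary}
\begin{proof}
Suppose that $W_i$ is $0$ or $\bar{C}_i$, and let $W^+$ be obtained from $W$ by replacing $W_i$ with $\Z\oplus W_i$.
Then $\Kos([n-1],W^+)$ is the mapping cone of $\sigma_i$.
By Lemma \ref{lem:null}, the inclusion $\Kos([n-1],W)\to\Kos([n-1],W^+)$ is a pro monomorphism on homology.
Apply this for $i=1,\dotsc,n-1$ in turn.
\end{proof}

\subsection{Step 2: Vectors and lines}

Consider the two families of $\Gamma_n$-sets
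\[
	\Omega:=(\Omega_1,\dotsc,\Omega_{n-1},\Omega_n),\qquad Y:=(\bar{\Omega}_1,\dotsc,\bar{\Omega}_{n-1},\Omega_n).
\]

\begin{lemma}\label{lem:compare}
There are pro isomorphisms
\[
	H_*(\Kos(\Z))\simeq H_*(\Gamma_n,\cK(\Omega)),\qquad H_*(\Kos(C))\simeq H_*(\Gamma_n,\cK(Y)).
\]
Under the second one, the map from $H_*(\Kos(0))$ corresponds to the map induced by the inclusion of the subcomplex $(\Z[\Omega_n]\to\Z)$ into $\cK(Y)$.
\end{lemma}
\begin{proof}
The group $G=\Gamma_n$ is transitive on $Y_T$ for every $T\subset[n]$.
The stabilizer $G_T$ is the block triangular group with diagonal blocks $\prod_{i\in T\setminus\{n\}}\Gamma_{\{i\}}\subset\Gamma_T$ and $\Gamma_{[n]\setminus T}$.
By Corollary \ref{cor:affine} and \eqref{eq:shapiro}, the maps of cubes
\[
	\Bigl(\bigotimes_{i\in T\setminus\{n\}}C_i\Bigr)\otimes C(\Gamma_{[n]\setminus T})\to C(G_T)\to C(G,\Z[Y_T])
\]
are equivalences at each vertex.
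In the left cube, the maps in the $n$-th direction are injective, and their cokernels form the cube which defines $\Kos(C)$.
This gives the second pro isomorphism.
The last assertion follows by restricting to the vertices $T\subset\{n\}$.
The proof for $\Omega$ is the same, with the trivial group in place of each $\Gamma_{\{i\}}$.
\end{proof}

By Corollary \ref{cor:mono} and Lemma \ref{lem:compare}, we have a pro monomorphism
\[
	H_l(\Gamma_n,\Gamma_{n-1})\hookrightarrow H_l(\Gamma_n,\cK(\Omega)).
\]
The target vanishes for $l<n$ by \eqref{eq:join}.
This proves Theorem \ref{thm:relative} (i).

\subsection{Step 3: One more vector}

We define a homomorphism
\[
	\delta\colon\Z[Y_{[n-1]}]\otimes\tilde{\Z}[\Omega_n]\to 1+\bA,\qquad
	(\bar{v}_1,\dotsc,\bar{v}_{n-1})\otimes([v]-[v'])\mapsto\frac{\det(v_1,\dotsc,v_{n-1},v)}{\det(v_1,\dotsc,v_{n-1},v')}.
\]
It does not depend on the representatives $v_i$ of the lines $\bar{v}_i$, and it is $\Gamma_n$-invariant.
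Its domain contains $\cD(Y)$.

\begin{proposition}\label{prop:delta}
The induced map $\delta\colon\cD(Y)_{\Gamma_n}\to 1+\bA$ is a pro monomorphism.
\end{proposition}
\begin{proof}
Set $V=\Z^n$, $V'=\ker(e_n^*)$ and $e_0=e_1+\dotsb+e_n$.
We use four subgroups of $\Gamma_n$:
\[
	P:=\{g\mid ge_0\in(1+\bA)e_0\},\qquad F:=\Fix(e_0),\qquad Q:=\Fix(e_n^*),\qquad H:=F\cap Q.
\]
Let $Y'_i\subset Y_i$ be the image of $e_i+V'\otimes\bA\subset\Omega_i$.
Then $Y'=(Y'_1,\dotsc,Y'_n)$ is a family of $Q$-sets, and $\cD(Y')\subset\cD(Y)$.

\begin{claim}\label{claim:Q}
$\cD(Y')_Q=0$.
\end{claim}
We have $Q=\Gamma_{n-1}\ltimes(V'\otimes\bA)$.
The normal subgroup $V'\otimes\bA$ acts trivially on $Y'_i$ for $i<n$, and simply transitively on $Y'_n$.
Hence $Q$ is transitive on every $Y'_T$, and for $T\subset[n-1]$ we have
\[
	Q_T=Q_{T\cup\{n\}}\ltimes(V'\otimes\bA).
\]
Here $Q_{T\cup\{n\}}$ is the stabilizer in $\Gamma_{n-1}$ of a family of lines, so it contains the scalars.
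By Corollary \ref{cor:affine}, $Q_{T\cup\{n\}}\to Q_T$ is an equivalence.
Thus all maps in the $n$-th direction of the cube $C(Q,\Z[Y'_T])$ are equivalences, and $H_*(Q,\cK(Y'))=0$.
The claim follows from \eqref{eq:join}.

\begin{claim}\label{claim:P}
The sequence $\cD(Y')\to\cD(Y)_P\xrightarrow{\delta}1+\bA$ is exact.
\end{claim}
Consider the map of cubes
\begin{equation}\label{eq:HF}
	C(H,\Z[Y'_T])\to C(F,\Z[Y_T]).
\end{equation}
Put $\bar{V}=V/\Z e_0$.
Since $V=\Z e_0\oplus V'$, the projection to $\bar{V}$ identifies $H$ with $\Gamma(\bar{V})$, and identifies the $H$-set $e_i+V'\otimes\bA$ with $\bar{e}_i+\bar{V}\otimes\bA$.

Suppose first that $T\ne[n]$.
Then $e_0$ and the $e_i$ with $i\in T$ form a basis of a direct summand $U$ of $V$.
Hence $F$ is transitive on $Y_T$, and $H$ is transitive on $Y'_T$.
By recording the action on the lines indexed by $T\setminus\{n\}$ and on $V/U$, we get homomorphisms
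\[
	H_T\subset F_T\to(1+\bA)^{T\setminus\{n\}}\times\Gamma(V/U).
\]
Both $F_T\subset\Gamma(V)$ and $H_T\subset\Gamma(\bar{V})$ are block triangular groups with this diagonal part.
By Corollary \ref{cor:affine}, the second map and the composite are equivalences.
Therefore \eqref{eq:HF} is an equivalence at $T$.

Suppose next that $T=[n]$.
For $y=(\bar{v}_1,\dotsc,\bar{v}_{n-1},v)\in Y_{[n]}$, there are unique representatives $v_i$ of the lines and a unique $\kappa(y)\in 1+\bA$ such that
\[
	\kappa(y)e_0=v_1+\dotsb+v_{n-1}+v.
\]
In other words, there is a unique $g\in P$ which carries the chosen point to $y$, and $ge_0=\kappa(y)e_0$.
So $F$ acts freely on $Y_{[n]}$, and $\kappa$ identifies the set of orbits with $P/F=1+\bA$.
The group $H$ acts simply transitively on $Y'_{[n]}$.
Indeed, the stabilizer in $\Gamma(\bar V)$ of the lines through $\bar{e}_1,\dotsc,\bar{e}_{n-1}$ is the diagonal subgroup, and it is simply transitive on $\bar{e}_n+\bar{V}\otimes\bA$ because $\bar{e}_n=-\bar{e}_1-\dotsb-\bar{e}_{n-1}$.
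Hence \eqref{eq:HF} at $T=[n]$ is quasi-isomorphic to the map $\Z\to\Z[1+\bA]$, $1\mapsto[1]$.

Now we pass to total complexes.
The mapping cone of $C(H,\cK(Y'))\to C(F,\cK(Y))$ is equivalent to $\Z[1+\bA]/\Z[1]\simeq\tilde{\Z}[1+\bA]$ placed in degree $n$.
By \eqref{eq:join}, we get an exact sequence
\[
	\cD(Y')_H\to\cD(Y)_F\xrightarrow{\kappa}\tilde{\Z}[1+\bA]\to 0.
\]
The map $\kappa$ is equivariant for $P/F=1+\bA$, which acts on the target by translation.
The coinvariants of the target are $1+\bA$, via $[u]-[u']\mapsto u/u'$.
Taking coinvariants is right exact, so the kernel of the induced map $\cD(Y)_P\to 1+\bA$ is the image of $\ker\kappa$, which is the image of $\cD(Y')$.
Finally, Cramer's rule gives
\[
	\kappa(\bar{v}_1,\dotsc,\bar{v}_{n-1},v)=\frac{\det(v_1,\dotsc,v_{n-1},v)}{\det(v_1,\dotsc,v_{n-1},e_0)},
\]
so the induced map is $\delta$.
This proves the claim.

Since $\cD(Y)_P\to\cD(Y)_{\Gamma_n}$ is surjective, Claim \ref{claim:P} shows that the kernel of $\delta$ on $\cD(Y)_{\Gamma_n}$ is the image of $\cD(Y')$.
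This image is a quotient of $\cD(Y')_Q$, which vanishes by Claim \ref{claim:Q}.
\end{proof}

\subsection{Step 4: Generation by symbols}

Consider the projection of $\cK(Y)$ onto the quotient complex
\[
	\Z[Y_{[n]}]\to\Z[Y_{[n-1]}],
\]
placed in degrees $n$ and $n-1$.
On $H_n(\Gamma_n,-)$, it induces the canonical map
\[
	\cD(Y)_{\Gamma_n}\to\bigl(\Z[Y_{[n-1]}]\otimes\tilde{\Z}[\Omega_n]\bigr)_{\Gamma_n}.
\]
Since $\delta$ factors through this map, it is a pro monomorphism by Proposition \ref{prop:delta}.
On the other hand, the projection kills the subcomplex $(\Z[\Omega_n]\to\Z)$, because $n\ge 2$.
By Lemma \ref{lem:compare}, the map $X_n(\bA)\to H_n(\Kos(C))$ is therefore zero.
By Corollary \ref{cor:mono}, the map
\begin{equation}\label{eq:zero}
	X_n(\bA)\to H_n(\Kos(\bar{C}))
\end{equation}
is already zero.

We compute the target.
By Theorem \ref{thm:relative} (i), the homology of $E(S)$ vanishes below degree $|S|+1$.
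The complex $\bar{C}_i$ starts in degree one, and $H_1(\bar{C}_i)=1+\bA$.
Hence the homology of every vertex
\[
	\Bigl(\bigotimes_{i\in T}\bar{C}_i\Bigr)\otimes E([n-1]\setminus T)
\]
vanishes below degree $n$.
The filtration of $\Kos(\bar{C})$ by $|T|$ now gives an exact sequence
\[
	\bigoplus_{i=1}^{n-1}(1+\bA)\otimes H_{n-1}\bigl(E([n-1]\setminus\{i\})\bigr)\xrightarrow{\times}X_n(\bA)\to H_n(\Kos(\bar{C}))\to 0.
\]
Since \eqref{eq:zero} is zero, the first map is a pro epimorphism.
The group $H_{n-1}(E([n-1]\setminus\{i\}))$ is a copy of $X_{n-1}(\bA)$.
By induction on $n$, it is pro generated by the cross products of classes in $H_1(\Gamma_{\{j\}})$, $j\in[n]\setminus\{i\}$.
This proves Theorem \ref{thm:relative} (ii).

\subsection{Homology pro stability for $\GL_n$}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
Let $l\le n$, and consider the exact sequence
\[
	H_{l+1}(\Gamma_{n+1})\to H_{l+1}(\Gamma_{n+1},\Gamma_n)\to H_l(\Gamma_n)\to H_l(\Gamma_{n+1})\to H_l(\Gamma_{n+1},\Gamma_n).
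\]
By Theorem \ref{thm:relative} (i), the last term vanishes, and so does the second term if $l<n$.
If $l=n$, then the first map is a pro epimorphism by Theorem \ref{thm:relative} (ii).
This proves (i).
Theorem \ref{thm:relative} (ii) also gives an exact sequence
\begin{equation}\label{eq:coker}
	H_n(\Gamma_{n-1})\to H_n(\Gamma_n)\to X_n(\bA)\to 0,
\end{equation}
and (ii) follows.
\end{proof}

\begin{corollary}\label{cor:trivial}
Let $\bR$ be a unital pro ring which contains $\bA$ as an ideal.
Then the conjugation action of $\GL_n(\bR)$ on $H_l(\GL_n(\bA))$ is pro trivial for $l\le n$.
\end{corollary}
\begin{proof}
We argue as in \cite[\S5]{Iw20}.
By Theorem \ref{main} (i), both block embeddings $\Gamma_n\to\Gamma_{2n}$ induce pro isomorphisms on $H_l$.
The group $\GL_n(\bR)$, placed in the upper block, centralizes the lower block.
So it acts pro trivially on $H_l(\Gamma_{2n})$, and hence on the homology $H_l(\Gamma_n)$ of the upper block.
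\end{proof}

\section{Milnor $K$-theory}\label{Milnor}

In this section, $\bR$ is a pro system of local rings with infinite residue fields.
We let $\bA$ be a levelwise proper ideal of $\bR$ which is strongly Tor-unital.

\subsection{The first unstable group}

Each $R_m\ltimes A_m$ is a local ring with the same residue field as $R_m$.
We write $G_n=\GL_n(\bR)$, so that $\GL_n(\bR\ltimes\bA)=G_n\ltimes\Gamma_n$.
By Theorem \ref{thm:NS}, the inclusions $\Gamma_k\subset G_k\ltimes\Gamma_k$ induce a map
\[
	X_n(\bA)\to K^M_n(\bR,\bA),\qquad u_1\times\dotsb\times u_n\mapsto\{u_1,\dotsc,u_n\}.
\]
In view of \eqref{eq:coker}, the following completes the proof of Theorem \ref{main}.

\begin{theorem}\label{thm:milnor}
The map $X_n(\bA)\to K^M_n(\bR,\bA)$ is a pro isomorphism for every $n\ge 1$.
\end{theorem}
\begin{proof}
Consider the complexes
\[
	U_1=C(G_{n-1},\bar{C}(\Gamma_{n-1}))\ \subset\ U_2=C(G_{n-1},\bar{C}(\Gamma_n))\ \subset\ U_3=C(G_n,\bar{C}(\Gamma_n)).
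\]
The chain complex of a semi-direct product $G\ltimes\Gamma$ is naturally quasi-isomorphic to $C(G)\oplus C(G,\bar{C}(\Gamma))$.
Hence Theorem \ref{thm:NS} gives $H_n(U_3/U_1)=K_n^M(\bR,\bA)$.
We use the exact sequence
\begin{equation}\label{eq:triple}
	H_{n+1}(U_3/U_2)\xrightarrow{\partial}H_n(U_2/U_1)\to H_n(U_3/U_1)\to H_n(U_3/U_2).
\end{equation}

By Theorem \ref{thm:relative} (i), we have $H_n(U_2/U_1)\simeq X_n(\bA)_{G_{n-1}}$.
The action on $X_n(\bA)$ is pro trivial by \eqref{eq:coker} and Corollary \ref{cor:trivial}.
So the middle map of \eqref{eq:triple} is the map of the theorem.

Next, consider the spectral sequence
\[
	E^2_{p,q}=H_p(G_n,G_{n-1};\tilde{H}_q(\Gamma_n))\Rightarrow H_{p+q}(U_3/U_2).
\]
The terms with $p=0$ or $q=0$ vanish.
For $0<q\le n$, the action on the coefficients is pro trivial by Corollary \ref{cor:trivial}.
For these $q$, Theorem \ref{thm:NS} and the universal coefficient theorem give $E^2_{p,q}=0$ for $p<n$.
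It follows that $H_n(U_3/U_2)=0$, and that the edge map
\[
	H_{n+1}(U_3/U_2)\to E^2_{n,1}\simeq K^M_n(\bR)\otimes H_1(\Gamma_n)\simeq K_n^M(\bR)\otimes(1+\bA)
\]
is a pro monomorphism.
The last identification is Theorem \ref{main} (i) for $l=1$.

The diagonal subgroup $(\bR^\times)^n\subset G_n$ centralizes $\Gamma_1$.
Hence, for $r_i\in\bR^\times$ and $u\in 1+\bA$, the cross product $r_1\times\dotsb\times r_n\times u$ defines a class in $H_{n+1}(U_3)$.
Its image under the edge map is $\pm\{r_1,\dotsc,r_n\}\otimes u$, and these elements generate the target.
Therefore $H_{n+1}(U_3)\to H_{n+1}(U_3/U_2)$ is a pro epimorphism, and $\partial=0$.
The theorem now follows from \eqref{eq:triple}.
\end{proof}

\subsection{Pro excision}

\begin{corollary}\label{cor:excision}
Let $n\ge 1$.
\begin{enumerate}[(i)]
\item Let $\bR\to\bR'$ be a level map of pro systems of local rings with infinite residue fields, which maps $\bA$ isomorphically onto an ideal of $\bR'$.
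Then
\[
	K_n^M(\bR,\bA)\to K_n^M(\bR',\bA)
\]
is a pro isomorphism.
\item The pro group $K^M_n(\bR,\bA)$ and the kernel of $K_n^M(\bR)\to K_n^M(\bR/\bA)$ are both pro generated by the symbols all of whose entries lie in $1+\bA$.
\end{enumerate}
\end{corollary}
\begin{proof}
Both sides in (i) are pro isomorphic to $X_n(\bA)$.
The first half of (ii) follows from Theorems \ref{thm:relative} (ii) and \ref{thm:milnor}.

For a proper ideal $A$ of a local ring $R$, we have $(R/A)^\times=R^\times/(1+A)$, and the defining relations of $K_n^M(R/A)$ lift to $R$.
So the kernel of $K_n^M(R)\to K_n^M(R/A)$ is generated by the symbols with one entry in $1+A$.
Hence the homomorphism $R\ltimes A\to R$, $(r,a)\mapsto r+a$, maps $K_n^M(R,A)$ onto this kernel.
This gives the second half.
\end{proof}

\begin{example}\label{ex:sharp}
Let $R=\mathbb{C}[t]_{(t)}$ and $\bA=\{t^mR\}_m$.
If $x_2,\dotsc,x_l\in\mathbb{C}$ are algebraically independent, then
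\[
	d\log\{1+t^m,x_2,\dotsc,x_l\}\ne 0\quad\text{in }\Omega^l_{R/\Z}
\]
for all $m$.
Hence $K_l^M(R,\bA)\ne 0$.
By Theorem \ref{main} (iii), the map $H_l(\GL_{l-1}(\bA))\to H_l(\GL_l(\bA))$ is not a pro epimorphism for any $l\ge 1$.
\end{example}

\section{Discrete cohomology of $p$-adic Lie groups}\label{padic}

Let $K$ be a finite extension of $\Q_p$, $\fm$ the maximal ideal of its ring of integers, and $\bA=\{\fm^m\}_{m\ge 1}$.
By Example \ref{ex:strong}, Theorem \ref{main} (i) applies to $\bA$.
Let $\ell$ be any prime, possibly equal to $p$.

\subsection{Suslin's universal homotopy}

\begin{proposition}[Suslin {\cite[\S\S2--3]{Su84b}}]\label{prop:suslin}
For $n,l\ge 1$, there exists $N\ge n$ such that the canonical map
\[
	H_l(\GL_n(\bA),\F_\ell)\to H_l(\GL_N(\bA),\F_\ell)
\]
is zero as a pro morphism.
\end{proposition}
\begin{proof}
We recall the argument, since we need the statement in this form.
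Let $\mathfrak{M}_j$ be the maximal ideal of the henselization of the $K$-variety $(\GL_n)^j$ at the unit.
By the rigidity theorem \cite{Su84b,Ga92}, we have $\tilde{H}_*(\GL(\mathfrak{M}_j),\F_\ell)=0$.
Let $u_j$ be the tautological $j$-simplex of $B\GL_n(\mathfrak{M}_j)$.
Starting from $c_0=0$, we find inductively $(j+1)$-chains $c_j$ of $B\GL(\mathfrak{M}_j)$, with coefficients in $\F_\ell$, such that
\[
	\partial c_j=u_j-\sum_{i=0}^j(-1)^id_i^*c_{j-1}\qquad(j\ge 1).
\]
Here $d_i\colon(\GL_n)^j\to(\GL_n)^{j-1}$ are the face maps.

The chains $c_1,\dotsc,c_l$ involve finitely many matrices, all of size at most some $N$.
Their entries are germs of $K$-analytic functions which vanish at the unit.
Given $m$, for $s$ large enough these functions are defined on $\GL_n(\fm^s)^j$ and take values in $\fm^m$, and the identities above hold there.
Evaluating the $c_j$, we obtain a null-homotopy, in degrees $1,\dotsc,l$, of the chain map induced by $\GL_n(\fm^s)\to\GL_N(\fm^m)$.
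\end{proof}

\subsection{The comparison theorem}

\begin{proof}[Proof of Theorem \ref{main:padic}]
By Theorem \ref{main} (i) and the universal coefficient theorem, the map in Proposition \ref{prop:suslin} is a pro isomorphism if $l\le n$.
Hence $H_l(\GL_n(\bA),\F_\ell)=0$ for $0<l\le n$.

Let $\{U\}$ be the pro group formed by the open normal subgroups of $G$ which act trivially on $M$.
If $G$ is locally isomorphic to $\GL_n(K)$, then $\{U\}\simeq\GL_n(\bA)$.
If $G$ is locally isomorphic to $\SL_n(K)$, then $\{U\}$ is a retract of $\GL_n(\bA)$, because $\SL_n(K)\times K^\times\to\GL_n(K)$ is a local isomorphism.
In both cases, $\{H_q(U,\F_\ell)\}=0$ for $0<q\le n$ and for all primes $\ell$.
By duality and induction on the order of $M$, each $U$ contains a $U'$ such that $H^q(U,M)\to H^q(U',M)$ is zero for $0<q\le n$.

The colimit of the Hochschild-Serre spectral sequences of the discrete group $G$ is a spectral sequence
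\[
	E_2^{i,q}=\varinjlim_U H^i(G/U,H^q(U,M))\Rightarrow H^{i+q}(G,M).
\]
Its bottom row is $H^*_{\mathrm{cont}}(G,M)$, and we have just seen that the rows $0<q\le n$ vanish.
Therefore the edge map is bijective in degrees $\le n$ and injective in degree $n+1$.
\end{proof}

\end{document}
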